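\documentclass[10pt]{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\Fac}{\opname{Fac}}
\newcommand{\Filt}{\opname{Filt}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
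\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Relative left Bongartz completions and mutations: a short proof]{A short proof of the compatibility of \\ relative left Bongartz completions with mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(U,Q)$ be a basic $\tau$-rigid pair in $\mod A$. Cao, Wang and Zhang constructed a completion of $(U,Q)$ from every basic $\tau$-tilting pair $(M,P)$ with $\Fac M\subseteq{}^\bot(\tau U)\cap Q^\bot$. They showed that a left mutation of $(M,P)$ induces a left mutation of the completion if its brick lies in $U^\bot$, and leaves the completion unchanged otherwise.

In this paper, we give a short proof of the whole of this result. The existence of the completion comes from one pushout, and the statements on mutations come from intersecting torsion classes with $\Fac M$. The proof does not appeal to the theorems of $\tau$-tilting reduction, to filtrations by bricks, or to silting theory.
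\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the $\tau$-tilting theory of Adachi, Iyama and Reiten \cite{AIR}, basic $\tau$-tilting pairs correspond to functorially finite torsion classes, and mutations correspond to covers. The completions of a basic $\tau$-rigid pair $(U,Q)$ are given by the functorially finite torsion classes lying between $\Fac U$ and ${}^\bot(\tau U)\cap Q^\bot$. The largest one generalizes the classical completion of Bongartz \cite{Bon}, and the smallest one is known as the Bongartz co-completion.

Cao, Wang and Zhang \cite{CWZ} found a family of completions between these two. Put $\cW=U^\bot\cap{}^\bot(\tau U)\cap Q^\bot$, and let $(M,P)$ be a basic $\tau$-tilting pair with $\Fac M\subseteq{}^\bot(\tau U)\cap Q^\bot$. They proved that $\Fac U\ast(\cW\cap\Fac M)$ is the torsion class of a completion $B^-_{(U,Q)}(M,P)$ of $(U,Q)$, called a {\em relative left Bongartz completion}. The case where $U$ is projective and $Q=0$ had been treated by Cao \cite{Cao}. The main theorem \cite[Theorem 3.11]{CWZ} concerns a left mutation $(N,R)$ of $(M,P)$. It says that $B^-_{(U,Q)}(N,R)$ is equal to $B^-_{(U,Q)}(M,P)$ or is a left mutation of it, and that the brick $D$ in $N^\bot\cap\Fac M$ decides which case occurs.

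Let us recall the earlier arguments. In \cite[Section 3]{CWZ}, left approximations are built in $\cW$ and transferred to $\mod A$ by two theorems of Jasso \cite{Jas}: his reduction of torsion classes is a bijection, and it respects functorial finiteness. The compatibility is deduced from the structure theorem $N^\bot\cap\Fac M=\Filt(D)$ of \cite{BCZ,DIRRT}, by analyzing three canonical sequences and applying Jasso's bijection again. A second route, which does not give the criterion in terms of $D$, passes through silting theory \cite[Section 4]{CWZ}. It requires a rank count in the Grothendieck group, a series of Hom-vanishing computations, and a comparison of the two constructions. These are the only proofs known to us, and they suggest the following question.

{\em Question: Can the theorem be read off directly from the fact that $\Fac M$ covers $\Fac N$?}

We show that it can. If a torsion class $\cS$ contains $\Fac N$, then $\cS\cap\Fac M$ must be $\Fac N$ or $\Fac M$. Every assertion of the theorem follows from a suitable choice of $\cS$, cf.\ Theorem \ref{thm:main}. For instance, a torsion class $\cS$ lying between the two completions satisfies
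\[
\cS=\Fac U\ast(\cS\cap\Fac M),
\]
so it is one of the two. The existence of the completions is also proved directly, by writing down a generator of the torsion class, cf.\ Proposition \ref{pro:exist}. The proofs rely only on the Auslander--Reiten formula and on the standard dictionary between $\tau$-tilting pairs and torsion classes (Theorem \ref{thm:dict}), which \cite{CWZ} uses as well.

Several ingredients are known, although we prove them here. Lemma \ref{lem:f} (i) is a part of \cite[Theorem 3.12]{Jas}, which Asai and Pfeifer extended to all wide intervals \cite[Theorem 4.2]{AP}. The equalities in Lemma \ref{lem:f} (ii) essentially appear in \cite[Proposition 3.4]{CWZ} and go back to \cite{Cao}. Our pushout is a variant of the universal extension of \cite{Bon} and a counterpart for modules of the triangle in \cite[Section 4.1]{CWZ}. The finiteness that it yields is also an instance of the theorem of Gentle and Todorov on extensions of covariantly finite subcategories \cite{GT}, see also \cite{Chen}. The two properties of $D$ that occur in the proof of Theorem \ref{thm:main} (i) can be found in \cite{BCZ,DIRRT}. Finally, the identity displayed above is a form of Dedekind's modular law; see \cite{AIMP} for other uses of modularity for torsion classes. Our contribution is the argument by intersection with $\Fac M$.

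Section \ref{sec:2} collects the definitions and the results that we quote. In Section \ref{sec:3}, we construct the completions, prove their compatibility with mutations, and recover the application to maximal green sequences given in \cite{CWZ}.

{\em Convention:} We fix a finite dimensional basic algebra $A$ over an arbitrary field $K$, and $\mod A$ is the category of finitely generated right $A$-modules. All subcategories are full, contain $0$, and are closed under isomorphisms. For a module $X$, we put
\[
X^\bot=\{Y\in\mod A\mid\Hom_A(X,Y)=0\},\qquad {}^\bot X=\{Y\in\mod A\mid\Hom_A(Y,X)=0\}.
\]

\section{Preliminaries}\label{sec:2}

\subsection{Torsion classes}

We write $\Fac X$ for the subcategory of factor modules of finite direct sums of copies of $X$. For subcategories $\mathcal X$ and $\mathcal Y$, a module $Z$ belongs to $\mathcal X\ast\mathcal Y$ if it has a submodule $Z'\in\mathcal X$ with $Z/Z'\in\mathcal Y$. A {\em brick} is a module whose endomorphism ring is a division ring.

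A {\em torsion class} in $\mod A$ is a subcategory closed under extensions and factor modules. Each ${}^\bot X$ is a torsion class, and so is any intersection of torsion classes. A subcategory $\cW$ is {\em wide} if it is closed under kernels, cokernels and extensions. A torsion class in $\cW$ is a subcategory of $\cW$ closed under extensions and under those factor modules that lie in $\cW$. In either setting, a torsion class $\cT$ is a {\em cover} of a torsion class $\cT'$ if $\cT'\subsetneq\cT$ and no torsion class lies strictly between them.

\subsection{$\tau$-tilting theory}

Let $\tau$ be the Auslander--Reiten translation, and let $|X|$ count the indecomposable direct summands of $X$ up to isomorphism.

\begin{definition}[$\tau$-tilting pair and left mutation, \cite{AIR}]
A pair $(M,P)$ of modules with $P$ projective is {\em $\tau$-rigid} if $\Hom_A(M,\tau M)=0=\Hom_A(P,M)$. It is {\em $\tau$-tilting} if moreover $|M|+|P|=|A|$. Pairs are taken up to isomorphism, and the terms ``basic'' and ``direct summand'' are understood componentwise.

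Given basic $\tau$-tilting pairs $(M,P)$ and $(N,R)$, we call $(N,R)$ a {\em left mutation} of $(M,P)$ if $\Fac N\subsetneq\Fac M$ and the two pairs have a common direct summand $(V,P')$ with $|V|+|P'|=|A|-1$.
\end{definition}

\begin{theorem}\label{thm:dict}
The following facts relate $\tau$-tilting pairs to torsion classes in $\mod A$.
\begin{itemize}
\item[(i)] {\rm(\cite[Proposition 1.1]{AIR}).} A torsion class is functorially finite if and only if it equals $\Fac X$ for some module $X$.
\item[(ii)] {\rm(\cite[Theorem 2.7]{AIR}).} The map $(M,P)\mapsto\Fac M$ is a bijection from basic $\tau$-tilting pairs to functorially finite torsion classes.
\item[(iii)] {\rm(\cite[Propositions 2.3 and 2.9]{AIR}).} A basic $\tau$-rigid pair $(U,Q)$ is a direct summand of a basic $\tau$-tilting pair $(M,P)$ if and only if $\Fac U\subseteq\Fac M\subseteq{}^\bot(\tau U)\cap Q^\bot$.
\item[(iv)] {\rm(\cite[Theorem 2.33]{AIR}, \cite[Example 3.5]{DIJ}).} A basic $\tau$-tilting pair $(N,R)$ is a left mutation of a basic $\tau$-tilting pair $(M,P)$ if and only if $\Fac M$ is a cover of $\Fac N$.
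\end{itemize}
\end{theorem}

\section{Relative left Bongartz completions in $\tau$-tilting theory}\label{sec:3}

Throughout this section, $(U,Q)$ is a basic $\tau$-rigid pair in $\mod A$, and
\[
\cB:={}^\bot(\tau U)\cap Q^\bot,\qquad \cW:=U^\bot\cap\cB.
\]
The subcategory $\cW$ is wide \cite[Theorem 4.12]{DIRRT}; we need this only in order to speak of torsion classes in $\cW$. Since $Q$ is projective, $\cB$ is a torsion class. It contains $\Fac U$, and the Auslander--Reiten formula gives
\begin{equation}\label{eq:ext}
\Ext^1_A(U,\cB)=0.
\end{equation}

\subsection{Existence of relative left Bongartz completions}

For a module $X$, let $tX$ be the sum of the images of all morphisms $U\to X$. It is the largest submodule of $X$ lying in $\Fac U$. Put
\[
fX:=X/tX.
\]
Then $f$ is a functor which preserves surjections and is the identity on $U^\bot$. Since $\Ext^1_A(U,tX)=0$ by \eqref{eq:ext}, each morphism $U\to fX$ lifts to $X$ and is therefore zero. Hence $fX\in U^\bot$ for all $X$, and $fX\in\cW$ for $X\in\cB$. For a subcategory $\cG$, we write $f^{-1}\cG:=\{X\in\mod A\mid fX\in\cG\}$.

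\begin{lemma}\label{lem:f}
Let $\cG$ be a torsion class in $\cW$, and let $\cT\subseteq\cB$ be a torsion class in $\mod A$.
\begin{itemize}
\item[(i)] $f^{-1}\cG$ is a torsion class in $\mod A$, with $\Fac U\subseteq f^{-1}\cG\subseteq\cB$ and $\cW\cap f^{-1}\cG=\cG$.
\item[(ii)] $\cW\cap\cT$ is a torsion class in $\cW$, and
\[
f^{-1}(\cW\cap\cT)=\Fac U\ast(\cW\cap\cT)=\Fac U\ast\cT.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The two inclusions follow from the exact sequence $0\to tX\to X\to fX\to0$, and the equality holds because $f$ is the identity on $\cW$. Now let $0\to X\to Y\to Z\to0$ be exact.

If $Y\in f^{-1}\cG$, then $Z\in\cB$. So $fZ$ is a factor module of $fY$ lying in $\cW$, and thus $fZ\in\cG$.

If $X,Z\in f^{-1}\cG$, then $\Ext^1_A(U,X)=0$ by \eqref{eq:ext}, so $tY\to tZ$ is surjective. Hence
\[
fX\to fY\to fZ\to0
\]
is exact. The image of the first map is a factor module of $fX\in\cG$ and a submodule of $fY\in U^\bot$. So it lies in $\cW$, and then in $\cG$. As $\cG$ is closed under extensions, $fY\in\cG$.

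(ii) The first assertion and the inclusions $f^{-1}(\cW\cap\cT)\subseteq\Fac U\ast(\cW\cap\cT)\subseteq\Fac U\ast\cT$ are immediate from the definitions. Suppose that $X$ has a submodule $X'\in\Fac U$ with $X/X'\in\cT$. Then $X'\subseteq tX$, so $fX$ is a factor module of $X/X'$. Thus $fX\in U^\bot\cap\cT=\cW\cap\cT$.
\end{proof}

\begin{proposition}[{\cite[Proposition 3.4]{CWZ}}]\label{pro:exist}
Let $(M,P)$ be a basic $\tau$-tilting pair with $\Fac M\subseteq\cB$. Then
\[
\Fac U\ast(\cW\cap\Fac M)=\Fac U\ast\Fac M
\]
is a functorially finite torsion class lying between $\Fac U$ and $\cB$. The corresponding basic $\tau$-tilting pair has $(U,Q)$ as a direct summand.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:f} and Theorem \ref{thm:dict} (i)--(iii), it is enough to find a module $E$ such that $\Fac U\ast\Fac M=\Fac(U\oplus E)$.

Choose a projective presentation $P_1\xrightarrow{d}P_0\xrightarrow{p}M\to0$ and a morphism $u:P_1\to U^r$ whose components span $\Hom_A(P_1,U)$. Any morphism from $P_1$ to a module in $\Fac U$ lifts to some $U^s$, and so factors through $u$. The pushout $E$ of $d$ and $u$ gives a diagram with exact rows
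\[
\xymatrix{P_1\ar[r]^d\ar[d]_u&P_0\ar[r]^p\ar[d]&M\ar[r]\ar@{=}[d]&0\\
U^r\ar[r]&E\ar[r]&M\ar[r]&0.}
\]
By the lower row, the torsion class $\Fac U\ast\Fac M$ contains $E$, and hence contains $\Fac(U\oplus E)$.

Conversely, let $X\in\Fac U\ast\Fac M$. Given $g:M\to fX$, lift $gp$ to $h:P_0\to X$. Then $hd$ takes values in $tX\in\Fac U$, so it factors through $u$. Therefore $h$ factors through $E$. Since $fX\in\Fac M$ by Lemma \ref{lem:f} (ii), the images of all such $g$ span $fX$. So $X$ is the sum of $tX$ and of images of morphisms $E\to X$, that is, $X\in\Fac(U\oplus E)$.
\end{proof}

\begin{definition}[Relative left Bongartz completion, \cite{CWZ}]
The basic $\tau$-tilting pair in Proposition \ref{pro:exist} is the {\em left Bongartz completion} of $(U,Q)$ with respect to $(M,P)$. It is written $B^-_{(U,Q)}(M,P)$.
\end{definition}

\subsection{Compatibility with mutations}

If $(N,R)$ is a left mutation of $(M,P)$, then $N^\bot\cap\Fac M$ contains exactly one brick up to isomorphism \cite[Theorem 3.3]{DIRRT}. The proof below does not depend on this fact: parts (i) and (ii) are proved for any such brick, and part (iii) is proved without one.

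\begin{theorem}[{\cite[Theorem 3.11]{CWZ}}]\label{thm:main}
Let $(M,P)$ be a basic $\tau$-tilting pair with $\Fac M\subseteq{}^\bot(\tau U)\cap Q^\bot$, let $(N,R)$ be a left mutation of $(M,P)$, and let $D$ be the brick in $N^\bot\cap\Fac M$.
\begin{itemize}
\item[(i)] If $D\notin U^\bot$, then $\cW\cap\Fac M=\cW\cap\Fac N$.
\item[(ii)] If $D\in U^\bot$, then $\cW\cap\Fac M$ is a cover of $\cW\cap\Fac N$ among the torsion classes in $\cW$.
\item[(iii)] The pair $B^-_{(U,Q)}(N,R)$ is equal to $B^-_{(U,Q)}(M,P)$ or is a left mutation of it.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\cM=\Fac M$ and $\cN=\Fac N$, so that $\cN\subseteq\cM\subseteq\cB$. Notice that $D\in\cM$ and $D\notin\cN$. By Theorem \ref{thm:dict} (iv), $\cM$ is a cover of $\cN$. Hence
\begin{equation}\label{eq:cover}
\cS\cap\cM\in\{\cN,\cM\}\quad\text{for every torsion class $\cS\supseteq\cN$ in $\mod A$.}
\end{equation}

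(i) The torsion class ${}^\bot D$ contains $\cN$ but not $D$, so ${}^\bot D\cap\cM=\cN$ by \eqref{eq:cover}. Since $D\notin U^\bot$, the module $fD$ is a proper factor module of the brick $D$, and so $\Hom_A(fD,D)=0$. Thus $fD\in{}^\bot D\cap\cM=\cN$, which gives $D\in\Fac U\ast\cN$. Now \eqref{eq:cover} for $\cS=\Fac U\ast\cN$ yields $\cM\subseteq\Fac U\ast\cN$. Intersecting with $\cW$ and using Lemma \ref{lem:f}, we get $\cW\cap\cM\subseteq\cW\cap\cN$, as required.

(ii) The brick $D$ lies in $\cW\cap\cM$ and not in $\cW\cap\cN$, so these classes differ. Let $\cG$ be a torsion class in $\cW$ with $\cW\cap\cN\subseteq\cG\subseteq\cW\cap\cM$. By Lemma \ref{lem:f}, $f^{-1}\cG$ is a torsion class containing $\cN$, and
\[
\cG=\cW\cap(f^{-1}\cG\cap\cM).
\]
By \eqref{eq:cover}, $\cG$ is $\cW\cap\cN$ or $\cW\cap\cM$.

(iii) By Proposition \ref{pro:exist}, both completions exist, and their torsion classes are $\Fac U\ast\cN\subseteq\Fac U\ast\cM$. Let $\cS$ be a torsion class between them. For $X\in\cS$, the factor module $fX$ lies in $\cS$, and it lies in $\cM$ by Lemma \ref{lem:f} (ii). Since $\cS$ contains $\Fac U$ and is closed under extensions, it follows that
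\[
\cS=\Fac U\ast(\cS\cap\cM).
\]
By \eqref{eq:cover}, $\cS$ is $\Fac U\ast\cN$ or $\Fac U\ast\cM$. The claim follows from Theorem \ref{thm:dict} (ii) and (iv).
\end{proof}

\begin{remark}\label{rmk:general}
(i) By Lemma \ref{lem:f}, the classes $\cW\cap\cT$ and $\Fac U\ast\cT$ determine each other. So the two completions in Theorem \ref{thm:main} (iii) coincide exactly when $D\notin U^\bot$.

(ii) In the proof above, functorial finiteness serves only to pass between pairs and torsion classes. The statements on torsion classes hold, with the same proof, for any torsion classes $\cN\subseteq\cM\subseteq\cB$ such that $\cM$ is a cover of $\cN$.
\end{remark}

\subsection{Application to maximal green sequences}

A {\em maximal green sequence} for a torsion class $\cT$ is a finite chain of covers leading from $0$ to $\cT$. A maximal green sequence of an algebra is one for its whole module category. Let $(M^+,P^+)$ be the Bongartz completion of $(U,Q)$, so that $\Fac M^+=\cB$. The {\em $\tau$-tilting reduction} $A_{(U,Q)}$ is the quotient of $\End_A(M^+)$ by the ideal generated by the idempotent of the summand $U$. There is an equivalence $\cW\simeq\mod A_{(U,Q)}$, by \cite[Theorem 3.8]{Jas} and \cite[Theorem 4.12]{DIRRT}.

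\begin{corollary}[{\cite[Theorem 3.16]{CWZ}}]
If $\cB$ has a maximal green sequence, then so does the algebra $A_{(U,Q)}$.
\end{corollary}

\begin{proof}
Intersect each term of the sequence with $\cW$ and delete repetitions. By Theorem \ref{thm:main} (i), (ii) and Remark \ref{rmk:general} (ii), the result is a chain of covers from $0$ to $\cW$ among the torsion classes in $\cW\simeq\mod A_{(U,Q)}$.
\end{proof}

We end with a small example of the pushout and of both cases of the theorem.

\begin{example}
Let $A$ be the path algebra of type $A_2$. Its indecomposable modules form a non-split exact sequence $0\to S_2\to L\to S_1\to0$, with $S_2$ and $L$ projective. Take $(U,Q)=(S_2,0)$, so that $\cB=\mod A$.

For $(M,P)=(S_1,S_2)$, use the sequence above as the presentation of $M$ and the identity of $S_2$ as $u$. Then $E=L$, and $\Fac U\ast\Fac M=\Fac(S_2\oplus L)=\mod A$. The module $E$ cannot be replaced by $M$, since $L\notin\Fac(S_2\oplus S_1)$.

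The maximal green sequence
\[
0\subsetneq\Fac S_1\subsetneq\Fac L\subsetneq\mod A
\]
has bricks $S_1,L,S_2$, of which only $S_1$ lies in $U^\bot$. Accordingly, applying $\Fac U\ast(-)$ keeps the first cover and contracts the other two, leaving $\Fac S_2\subsetneq\mod A$.
\end{example}

\end{document}
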